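# Double Veronese cones and singular plane quartics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abban, Cheltsov, Park and Shramov constructed a bijection between smooth plane quartics and 28-nodal double Veronese cones. We extend it to all quartics with ADE singularities, characterize the resulting threefolds intrinsically, and show that the correspondence is a closed immersion of moduli stacks. This answers a question of Shokurov and Prokhorov. We also prove the conjecture of Abban, Cheltsov, Park and Shramov on the equivariant birational rigidity of nodal double Veronese cones.

## 1. Introduction

We work over $\mathbb C$. A *double Veronese cone* is a hypersurface
$$V(a,b)=\{w^2=v^3+a(s,t,u)\,v+b(s,t,u)\}\subset\mathbb P(1,1,1,2,3),$$
where $\deg a=4$ and $\deg b=6$. We allow non-isolated singularities. One has $-K_V=2H$ with $H=\mathcal O(1)$ and $H^3=1$.

Call $V(a,b)$ *conical* if $a$ and $b$ are polynomials in the same two linear forms. Let $\mathcal B$ be the open set of pairs $(a,b)$ for which $V(a,b)$ is normal and not conical. Such a $V$ has canonical singularities (Lemma 1). Let $\tilde\rho(V)$ be the Picard number of a projective $\mathbb Q$-factorial terminalization of $V$. Equivalently,
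$$\tilde\rho(V)=\operatorname{rk}\operatorname{Cl}(V)+\#\{\text{crepant exceptional divisors over }V\}.$$

### Previous results

Prokhorov [P1] showed that a double Veronese cone with terminal singularities has $\operatorname{rk}\operatorname{Cl}\le 8$, with equality if it has 28 singular points. The terminal theory was developed further in [KP] and [P2].

The main theorem of [ACPS] (Theorem 1.3 there) is a bijection between smooth plane quartics and 28-nodal double Veronese cones. Shokurov and Prokhorov asked whether it extends to singular quartics, for example to one-nodal quartics or to the quartic with an $E_7$ point [ACPS, Question 10.6]. Hattori, Papazachariou and Zanardini extended the related correspondences with nets of quadrics and nets of cubics to ADE quartics. They record the question about double Veronese cones as open [HPZ, Remark 3.16].

### New results

Let $W=\mathbb C^3$, $\mathbb P=\mathbb P(W)$ and $\check{\mathbb P}=\mathbb P(\Lambda^2W)$, with coordinates $s,t,u$ on $\Lambda^2W$. A point $\xi\in\check{\mathbb P}$ gives a line $L_\xi\subset\mathbb P$, and a point $p\in\mathbb P$ gives a line $\ell_p\subset\check{\mathbb P}$.

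A binary quartic $\varphi=\sum\varphi_ix^{4-i}y^i$ has the $\mathrm{SL}_2$-invariants
$$a(\varphi)=\varphi_1\varphi_3-4\varphi_0\varphi_4-\tfrac13\varphi_2^2,$$
$$b(\varphi)=\varphi_0\varphi_3^2+\varphi_1^2\varphi_4-\tfrac83\varphi_0\varphi_2\varphi_4-\tfrac13\varphi_1\varphi_2\varphi_3+\tfrac2{27}\varphi_2^3.$$
For a quartic form $f$ on $W$, the invariants of $f(xp+yp')$ are forms $a_f,b_f$ of degrees 4 and 6 in $p\wedge p'$. Put
$$\Phi(f)=(a_f,b_f),\qquad V_f=V(a_f,b_f),\qquad C_f=\{f=0\},\qquad S_f=\{z^2=f\}.$$
For smooth $C_f$, the threefold $V_f$ is that of [ACPS, §5], after multiplying $s,t,u$ by $\sqrt{-1}$.

Let $\mathcal A$ be the set of $f$ for which $C_f$ is a reduced curve with at worst ADE singularities. The $S_f$ with $f\in\mathcal A$ are exactly the Du Val del Pezzo surfaces of degree 2.

**Theorem A.**

1. If $(a,b)\in\mathcal B$, then $\tilde\rho(V(a,b))\le8$. Equality holds if and only if $(a,b)\in\Phi(\mathcal A)$, and then every $\mathbb Q$-factorial terminalization is smooth.
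2. One has $\Phi^{-1}(\mathcal B)=\mathcal A$, and $\Phi\colon\mathcal A\to\mathcal B$ is a closed immersion.
3. For $f,g\in\mathcal A$ there is a bijection $\operatorname{Isom}(S_f,S_g)\cong\operatorname{Isom}(V_f,V_g)$ compatible with composition. Hence **$C_f\mapsto V_f$ is a bijection between ADE plane quartics up to projective equivalence and normal non-conical double Veronese cones with $\tilde\rho=8$ up to isomorphism.**
4. For $f\in\mathcal A$, the singular locus of $V_f$ consists of one line for each $p\in\operatorname{Sing}C_f$, whose generic transversal type is the ADE type of $p$, and one node for each bitangent of $C_f$ disjoint from $\operatorname{Sing}C_f$. Hyperflex lines count as bitangents.
5. For $f\in\mathcal A$, there is an isomorphism between the groups of degree zero Weil divisor classes on $V_f$ and on $S_f$. It is equivariant for $\operatorname{Aut}V_f\cong\operatorname{Aut}S_f$.

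By (2), the class of quartics cannot be enlarged, and the $V_f$ are exactly the limits in $\mathcal B$ of 28-nodal cones. By (4), each limit is either 28-nodal or singular along a line. So the threefolds with 26 nodes and a $cA_2$ point suggested in [ACPS, Question 10.6] do not occur as limits. The $E_7$ quartic $x_1^3x_3+x_1x_2^3=0$ corresponds to
$$w^2=v^3-tu^3v-su^5.$$
Part (5) answers [ACPS, Question 10.1] affirmatively.

For the second theorem, note that $\operatorname{Aut}V$ acts on the target $\check{\mathbb P}$ of the map given by $|H|$.

**Theorem B.** Let $V$ be a double Veronese cone with at worst nodes. Let $G\subset\operatorname{Aut}V$ be a finite group with $\operatorname{rk}\operatorname{Cl}(V)^G=1$. The following are equivalent:

- $V$ is $G$-birationally superrigid;
- $V$ is $G$-birationally rigid;
- $G$ has no fixed point in $\check{\mathbb P}$.

The equivalence fails if arbitrary terminal singularities are allowed.

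The equivalence of the last two conditions was conjectured in [ACPS, §9]. It was known for smooth $V$ by Grinenko's work [G], for 28-nodal $V$ [ACPS, Theorem 1.7], and under two additional hypotheses on invariant curves and orbits of nodes [ACPS, Theorem 9.1].

The threefold $Y$ of §3 was suggested, for smooth quartics, by Kuznetsov [ACPS, §10]. The use of the minimal model program in §4 follows [JP], [P1] and [KP]. Section 7 follows the outline of [ACPS, §9] and uses Nadel vanishing in the manner of [CS].

## 2. Preliminaries

The system $|H|$ has a single base point $O=(0:0:0:1:1)$, at which $V$ is smooth. It defines the projection $\kappa\colon V\dashrightarrow\check{\mathbb P}$, which is resolved by blowing up $O$. Write $H_p\in|H|$ for the member over $\ell_p$.

The fibres of $\kappa$ are integral Weierstrass cubics, so each contains at most one singular point of $V$. If $\Delta=4a^3+27b^2$ is nonzero, then $V$ is regular in codimension one, hence normal. If $\Delta=0$, then $(a,b)=(-3q^2,2q^3)$ for some form $q$, and $V$ is not normal.

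**Lemma 1.** Let $(a,b)\in\mathcal B$.

1. For any $\xi$ and a general line $\ell_p$ through $\xi$, the surface $H_p$ is a Du Val del Pezzo surface. In particular $V$ has compound Du Val, hence canonical, singularities.
2. Suppose forms $a',b'$ of degrees $4e,6e$ define an elliptic curve over $\mathbb C(\check{\mathbb P})$ isomorphic to the generic fibre of $\kappa$. Then $(a',b')=(r^4a,r^6b)$ for a nonzero form $r$ of degree $e-1$.

*Proof.* Since $V$ is not conical, no point has both $\operatorname{mult}a\ge4$ and $\operatorname{mult}b\ge6$. The same holds after restricting to a general line through $\xi$. The restricted Weierstrass equation is therefore minimal, so it has Du Val singularities [M, III.3]. This gives (1).

In (2), the formula holds for some homogeneous rational function $r$. A pole of $r$ along $\{h=0\}$ would give $h^4\mid a$ and $h^6\mid b$, which is impossible. ∎

A binary quartic $\varphi$ that is not a square has a simple root. Moving this root to $y=0$ shows that $\varphi$ is $\mathrm{SL}_2$-equivalent to
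$$x^3y+a(\varphi)\,xy^3+b(\varphi)\,y^4.\tag{1}$$
Locally, this can be done holomorphically in families. We note two consequences.

First, if $\varphi$ is not a square, then
$$0\to\mathfrak{sl}_2\xrightarrow{\ \theta\mapsto\theta\varphi\ }\operatorname{Sym}^4\xrightarrow{\ d_\varphi(a,b)\ }\mathbb C^2\to0\tag{2}$$
is exact. Surjectivity follows from (1). Injectivity holds because a quartic killed by a nonzero element of $\mathfrak{sl}_2$ is equivalent to a multiple of $x^2y^2$ or $y^4$. Exactness in the middle follows by counting dimensions.

Second, let $\varphi$ have distinct roots and coefficients in a field of characteristic zero. Then the Jacobian of $z^2=\varphi$ is *canonically* isomorphic to $w^2=v^3+a(\varphi)v+b(\varphi)$, as in [W]. Indeed, over the algebraic closure, (1) gives an isomorphism matching the $\mathrm{SL}_2$-invariant differential $(y\,dx-x\,dy)/z$ with $dv/w$. An isomorphism of elliptic curves with this property is unique, so it descends.

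## 3. From quartics to threefolds

Let $f\in\mathcal A$ and $C=C_f$.

**Lemma 2.** There are only finitely many lines on which $f$ restricts to a square. Both $a_f$ and $b_f$ are nonzero.

*Proof.* The lines on which $f$ has a multiple root form a curve in $\check{\mathbb P}$. Its components are the duals of the nonlinear components of $C$ and the lines $\ell_p$ with $p\in\operatorname{Sing}C$. At a general point of such a component, the root multiplicities are $(2,1,1)$, or $(3,1)$ if $p$ is a triple point. This proves the first claim.

The type $(2,1,1)$ does occur, because a union of four non-concurrent lines has a node. At such a point $\Delta=0$, and (1) gives $(a_f,b_f)\ne(0,0)$. So neither $a_f$ nor $b_f$ vanishes there. ∎

Let $\tilde S\to S_f$ be the minimal resolution, and let $\psi\colon\tilde S\to\mathbb P$ be the anticanonical map. Put
$$Y=\{(z,\xi)\in\tilde S\times\check{\mathbb P}:\psi(z)\in L_\xi\},\qquad \eta\colon Y\to\check{\mathbb P}.$$
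Then $Y$ is a $\mathbb P^1$-bundle over $\tilde S$, so it is smooth with $\rho(Y)=9$. Adjunction gives $K_Y=\eta^*\mathcal O(-2)$.

The fibres of $\eta$ are the anticanonical curves of $\tilde S$. A $(-1)$-curve on $\tilde S$ has degree one on them, so the generic fibre is isomorphic to its Jacobian. Thus $Y$ is birational to $V_f$ over $\check{\mathbb P}$.

**Lemma 3.** $\Phi^{-1}(\mathcal B)=\mathcal A$.

*Proof.* The threefold $V_f$ is normal exactly when $f$ is reduced, since $\Delta(\xi)$ is proportional to the discriminant of $f|_{L_\xi}$.

A non-ADE point of a reduced plane curve either has multiplicity at least four or is a triple point with an infinitely near triple point. In the second case, $f\in(y,x^2)^3$ in suitable affine coordinates, which forces $y^2\mid f$. So a reduced non-ADE quartic is a form in two variables. Then $a_f$ and $b_f$ are multiples of powers of one linear form, and $V_f$ is conical.

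Now let $f\in\mathcal A$ and $p\notin\operatorname{Sing}C$. The generic line through $p$ is transversal to $C$. Applying the Jacobian argument over $\ell_p$ shows that $H_p$ is birational to $\tilde S$, hence rational. Suppose $a_f$ and $b_f$ were polynomials in the linear forms vanishing at a point $\xi$. Then for general $p\in L_\xi$ the surface $H_p$ would be birational to the product of an elliptic curve and $\mathbb P^1$. Hence $V_f$ is not conical. ∎

Let $X\to V_f$ be any $\mathbb Q$-factorial terminalization, and let $X_p$ be the pullback of $H_p$.

**Proposition 4.** The threefold $X$ is smooth and $\rho(X)=8$. Consider the local system $H^2(X_p,\mathbb Z)$ on the open set of $p$ for which $X_p$ is smooth. Then $C$ is the union of the irreducible curves around which this local system has nontrivial local monodromy.

*Proof.* Let $\hat X$ be the blow-up of $X$ at $O$. Its canonical class is the pullback of $\mathcal O_{\check{\mathbb P}}(-2)$. So $\hat X$ and $Y$ are birational $\mathbb Q$-factorial terminal minimal models over $\check{\mathbb P}$. Such threefolds are connected by flops over the base, and flops preserve smoothness and the Picard number [K]. This proves the first statement.

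It also shows that $\hat X\cong Y$ over the complement of a finite subset of $\check{\mathbb P}$. Hence, in families over a dense open set of points $p$, we have
$$\mathrm{Bl}_OX_p\cong\eta^{-1}(\ell_p)=\mathrm{Bl}_{\psi^{-1}(p)}\tilde S.$$
The second cohomology of the last surface is $H^2(\tilde S,\mathbb Z)\oplus\mathbb Ze_1\oplus\mathbb Ze_2$. Monodromy fixes the first summand. It permutes $e_1,e_2$ as it permutes the sheets of $S_f\to\mathbb P$, whose branch curve is $C$. ∎

## 4. From threefolds to quartics

**Proposition 5.** If $(a,b)\in\mathcal B$ and $\tilde\rho(V(a,b))\ge8$, then $(a,b)\in\Phi(\mathcal A)$.

Together with Proposition 4, this proves Theorem A(1).

*Proof.* Run the minimal model program on a $\mathbb Q$-factorial terminalization $X$. We use Cutkosky's description of extremal contractions of $\mathbb Q$-factorial terminal Gorenstein threefolds [Cu]:

- a birational contraction either is the blow-up of a smooth point or contracts a curve of anticanonical degree one;
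- a contraction onto a surface is a conic bundle over a smooth surface.

Since $-K_X$ is divisible by 2, every birational step is the blow-up of a smooth point. Such a step preserves the divisibility and raises $H^3$ by one. We reach a Mori fibre space $\pi\colon X'\to\Sigma$ with $-K_{X'}=2H'$. Putting $d=H'^3$, we have
$$\rho(X')+d-1=\tilde\rho(V)\ge8.\tag{3}$$

*Suppose $\Sigma$ is a curve.* Then $\Sigma\cong\mathbb P^1$, the general fibre is a smooth quadric, and $d\ge7$. Riemann–Roch gives $\chi(H')=d+2$ and $\chi(2H')=4d+3$. By relative vanishing, $E=\pi_*\mathcal O(H')$ has rank 4 and degree $d-2$, and $\pi_*\mathcal O(2H')$ has rank 9 and degree $4d-6$.

The map $\operatorname{Sym}^2E\to\pi_*\mathcal O(2H')$ is generically surjective. Its kernel $N$ is a line bundle of degree at least $5(d-2)-(4d-6)=d-4$. The discriminant of the quadrics is a nonzero map $N^{\otimes4}\to(\det E)^{\otimes2}$. Hence $4(d-4)\le2(d-2)$, so $d\le6$, a contradiction.

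*Suppose $\Sigma$ is a point.* Then $X'$ is a terminal del Pezzo threefold of degree $d\ge8$, so $X'\cong\mathbb P^3$ by the classification (see [KP, Theorem 1.2]). The preceding threefold in the program is the blow-up of $\mathbb P^3$ at a point. It is a $\mathbb P^1$-bundle over $\mathbb P^2$, and we replace $X'$ by it.

*So we may assume that $\Sigma$ is a smooth rational surface.* Since $H'$ has degree one on the fibres, $X'=\mathbb P(E)$, where $E=\pi_*\mathcal O(H')$ has rank two and $\det E=-K_\Sigma$. Thus $d=K_\Sigma^2-c_2(E)$ and $\rho(X')=11-K_\Sigma^2$. Now (3) gives $c_2(E)\le2$.

The divisors $H_p$ give sections $\sigma_p\in H^0(E)$ depending linearly on $p$. For general $p$ the corresponding divisor on $X'$ is irreducible. So $\sigma_p$ has finitely many zeros, and hence at most two.

A general fibre $\pi^{-1}(z)$ is a rational curve, so $\kappa$ does not contract it. It has $H'$-degree one, so $\kappa$ maps it isomorphically onto a line $\ell_{\psi(z)}$. This defines a rational map $\psi\colon\Sigma\dashrightarrow\mathbb P$ with $\sigma_{\psi(z)}(z)=0$. The map $(\pi,\kappa)$ identifies $X'$ birationally with $\{(z,\xi):\psi(z)\in L_\xi\}$. Therefore the generic fibre of $\kappa$ is birational to the preimage under $\psi$ of the generic line.

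Suppose $\psi$ is not dominant. Its image is not a point, because $\kappa$ is dominant. It is then a line $L$, because the generic fibre of $\kappa$ is geometrically irreducible. That generic fibre is pulled back from a curve over $\mathbb C(L)$ along the linear projection $\xi\mapsto L_\xi\cap L$. Its Jacobian therefore has a Weierstrass equation whose coefficients are polynomials in two linear forms. By Lemma 1(2), the same is true of $a$ and $b$, a contradiction.

So $\psi$ is dominant, of degree at most two. The preimage of a general line has genus one. Hence $\psi$ has degree two and is birationally the double cover branched along a reduced quartic $\{f=0\}$. Taking Jacobians and applying Lemma 1(2), we get $\Phi(f)=(r^4a,r^6b)$ with $r\in\mathbb C^*$. Thus $\Phi(r^{-2}f)=(a,b)$, and $r^{-2}f\in\mathcal A$ by Lemma 3. ∎

## 5. Proof of Theorem A(2) and A(3)

We show that $\Phi\colon\mathcal A\to\mathcal B$ is injective, unramified and proper.

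**Injectivity.** If $\Phi(f)=\Phi(g)$, then $C_f=C_g$ by Proposition 4, so $g=\lambda f$. Since $a_f$ and $b_f$ are nonzero, $\lambda^2=\lambda^3=1$. Thus $\lambda=1$.

**Injectivity of the differential.** Suppose $d_f\Phi(g)=0$. Let $U\subset W\otimes\mathcal O$ be the tautological rank two bundle on $\check{\mathbb P}$. By Lemma 2 and (2), outside a finite set we have $g|_U=\theta\cdot f|_U$ for a unique regular section $\theta$ of $\mathfrak{sl}(U)$. This section extends to all of $\check{\mathbb P}$. The bundle $U\cong\Omega^1(1)$ is simple, so $\theta=0$. Thus $g$ vanishes on a general line, and $g=0$.

**Properness.** Let $T$ be a smooth curve with local parameter $\tau$ at a point $0$. Let $(a_\tau,b_\tau)\colon T\to\mathcal B$ and $f_\tau\colon T\setminus\{0\}\to\mathcal A$ satisfy $\Phi(f_\tau)=(a_\tau,b_\tau)$. We must show that $f_\tau$ has a limit in $\mathcal A$. We may shrink $T$ and pass to finite covers.

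Let $\mathcal V\to T$ be the family of double Veronese cones. Its geometric generic fibre has $\tilde\rho=8$ by Proposition 4, because $\Phi$ is defined over $\mathbb Q$ and $\overline{\mathbb C(T)}\cong\mathbb C$. After a finite base change, the crepant divisors of that fibre and generators of its class group are defined over $\mathbb C(T)$.

By Lemma 1 and inversion of adjunction [KM, Theorem 5.50], $\mathcal V$ is canonical and $(\mathcal V,V_0)$ is plt. Since $K_{\mathcal V}$ and $V_0$ are Cartier, no crepant exceptional divisor over $\mathcal V$ has its centre in $V_0$.

Take a $\mathbb Q$-factorial terminalization $\mathcal X\to\mathcal V$ [BCHM, Corollary 1.4.3]. Its fibre $X_0$ is the strict transform of $V_0$, and $(\mathcal X,X_0)$ is plt. So $X_0$ is normal [KM, Proposition 5.51], and $X_0\to V_0$ is projective, birational and crepant.

By the choice of base change, $\mathcal X$ carries eight Cartier divisors that are numerically independent on the generic fibre. They remain independent on $X_0$. Indeed, suppose $D|_{X_0}\equiv0$ and $A$ is relatively ample. Then $A+jD$ is ample on $X_0$, hence on the generic fibre, for every $j\in\mathbb Z$. So $D$ is numerically trivial on the generic fibre. Consequently
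$$8\le\rho(X_0)\le\tilde\rho(V_0)\le8.$$
It follows that $X_0$ is its own $\mathbb Q$-factorial terminalization. By Theorem A(1), $X_0$ is smooth and $(a_0,b_0)=\Phi(g)$ for some $g\in\mathcal A$. After shrinking $T$, the morphism $\mathcal X\to T$ is a smooth family of crepant resolutions.

Choose $k\in\mathbb Z$ so that $\tilde f_\tau=\tau^kf_\tau$ has a nonzero limit $\tilde f_0$, and put $\mathcal C=\{\tilde f_\tau=0\}\subset\mathbb P\times T$. The groups $H^2((X_\tau)_p,\mathbb Z)$ form a local system on a Zariski open set $\Omega\subset\mathbb P\times T$ that meets every slice $\mathbb P\times\{\tau\}$.

Each divisor in the complement of $\Omega$ dominates $T$. If it is not contained in $\mathcal C$, the local monodromy around it is trivial, by Proposition 4 applied to a general slice. So the local system extends over $(\mathbb P\times T)\setminus\mathcal C$.

Applying Proposition 4 at $\tau=0$ now gives $C_g\subset\{\tilde f_0=0\}$. As $g$ is a reduced quartic, $\tilde f_0=\lambda g$ with $\lambda\ne0$. Finally, $\tau^{2k}a_\tau$ tends to $\lambda^2a_g\neq0$, while $a_\tau$ tends to $a_g$. Hence $k=0$, and $f_\tau$ tends to $\lambda g\in\mathcal A$. Together with Lemma 3, this proves A(2).

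**Isomorphisms.** An isomorphism $S_f\to S_g$ is induced by an isomorphism of anticanonical rings. After rescaling, it has the form $(x,z)\mapsto(Ax,z)$ with $g\circ A=f$, and $A\in\mathrm{GL}(W)$ is unique up to sign.

The Picard group of a canonical Fano variety is torsion-free, so an isomorphism $V_f\to V_g$ preserves $H$. After rescaling, it has the form $(\xi,v,w)\mapsto(B\xi,v,w)$ for a unique $B\in\mathrm{GL}(\Lambda^2W)$ with $\Phi(g)\circ B=\Phi(f)$.

The map $\Lambda^2\colon\Gamma=\mathrm{GL}(W)/\{\pm1\}\to\mathrm{GL}(\Lambda^2W)$ is an isomorphism, and $\Phi(g\circ A)=\Phi(g)\circ\Lambda^2A$. So A(3) follows from the injectivity of $\Phi$ and A(1). The same equivariance shows that $[\mathcal A/\Gamma]\to[\mathcal B/\Gamma]$ is a closed immersion of moduli stacks. ∎

## 6. Proof of Theorem A(4) and A(5)

**Singular lines.** Let $p\in\operatorname{Sing}C$, and let $p'$ be general. By the proof of Proposition 4, $\eta^{-1}(\ell_{p'})$ is the minimal resolution of the Weierstrass surface $\mathrm{Bl}_OH_{p'}$. By Lemma 2, its fibre over $\ell_p\cap\ell_{p'}$ consists of the exceptional curves of $\tilde S$ over $p$ and one further component of multiplicity one. This is a Kodaira fibre with the root system of $p$, so $H_{p'}$ has a Du Val point of that type.

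By Bertini's theorem, $V_f$ is singular there with that transversal type. Each fibre of $\kappa$ contains at most one singular point. So the singular locus over $\ell_p$ is a curve mapping isomorphically to $\ell_p$, that is, a line.

**Isolated singularities.** Suppose $L=L_\xi$ avoids $\operatorname{Sing}C$. If $f|_L$ is not a square, then (1) identifies $Y$ with $\mathrm{Bl}_OV_f$ over a neighbourhood of $\xi$. So $V_f$ is smooth there.

Otherwise $f|_L=q^2\ne0$. Near $\xi$ we can bring the family of binary quartics to the form $x^4+\varphi_2x^2y^2+\varphi_3xy^3+\varphi_4y^4$. Put $\delta=\varphi_2^2-4\varphi_4$ and $v'=v+\frac23\varphi_2$. The equation of $V_f$ becomes
$$w^2-\varphi_3^2=v'\,(\delta-2\varphi_2v'+v'^2).$$
The functions $\varphi_3$ and $\delta$ vanish at $\xi$. To obtain a node, it suffices to show that they are local coordinates.

Write $L=\{x_3=0\}$. Moving $L$ to $\{x_3=\varepsilon h(x_1,x_2)\}$, with $h\ne0$ linear, changes $q^2$ to first order by $\varepsilon h\,\partial f/\partial x_3|_L$. The form $\partial f/\partial x_3|_L$ is coprime to $q$, because $C$ is smooth along $L$. So this change is not divisible by $q$, and the quartic does not remain a square to first order. Hence $d\varphi_3$ and $d\delta$ have no common kernel. This proves A(4).

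**Class groups.** All fibres of $\mathrm{Bl}_OV_f\to\check{\mathbb P}$ are integral. So restriction identifies $\operatorname{Cl}(V_f)$ with the Picard group of the generic fibre of $\kappa$, preserving degrees.

On the other side, $\operatorname{Pic}Y=\operatorname{Pic}\tilde S\oplus\mathbb Z\,\eta^*\mathcal O(1)$. By Lemma 2, the classes of $\eta$-vertical divisors are generated by $\eta^*\mathcal O(1)$ and the preimages of the $(-2)$-curves of $\tilde S$. So restriction identifies $\operatorname{Cl}(S_f)$ with the Picard group of the generic fibre of $\eta$, again preserving degrees.

Both generic fibres have rational points. The two degree zero parts are therefore the groups of rational points of their Jacobians, which were identified canonically in §2. An automorphism $A$ of $S_f$ sends a frame $(p,p')$ to $(Ap,Ap')$ and leaves the binary quartic $f(xp+yp')$ unchanged. The corresponding automorphism of $V_f$ sends $(p\wedge p',v,w)$ to $(Ap\wedge Ap',v,w)$. So the identification is equivariant. ∎

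## 7. Proof of Theorem B

A nodal $V=V(a,b)$ has $(a,b)\in\mathcal B$. As in §5, we regard $G$ as a subgroup of $\mathrm{GL}_3$ acting on $s,t,u$ and fixing $v,w,a,b$. Let $\bar G$ be its image in $\mathrm{PGL}_3$.

If $G$ fixes $\xi\in\check{\mathbb P}$, projection from $\xi$ gives a $G$-equivariant map $V\dashrightarrow\mathbb P^1$. Its general fibre is rational by Lemma 1. The relative $G$-equivariant minimal model program then shows that $V$ is not $G$-birationally rigid.

From now on, assume $G$ has no fixed point. Then $G$ acts irreducibly on $\mathbb C^3$, and there is no invariant line. By the Noether–Fano inequality [CS, Theorem 3.3.1], superrigidity follows if $(V,\frac2n\mathcal M)$ is canonical for every $G$-invariant mobile system $\mathcal M\subset|nH|$.

Let $M,M'\in\mathcal M$ be general and put $\Theta=M\cdot M'$, so that $H\cdot\Theta=n^2$. We use three local inequalities [Co, Theorem 3.1, Corollary 3.4, Theorem 3.10].

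- **(I1)** If $(V,\mu\mathcal M)$ is not log canonical along a curve, that curve has coefficient $>4/\mu^2$ in $\Theta$.
- **(I2)** If a smooth point $P$ is a non-canonical centre of $(V,\frac2n\mathcal M)$, then $\operatorname{mult}_P\Theta>n^2$.
- **(I3)** If a node $P$ is such a centre, then $\mathcal M$ vanishes to order $>n/2$ along the exceptional divisor of the blow-up of $P$.

### 7.1. Curves: reduction to a normal form

Suppose $Z$ is a $G$-irreducible curve with $m=\operatorname{mult}_Z\mathcal M>n/2$. The base curves with coefficient $>n^2/4$ in $\Theta$ form an invariant curve of degree at most 3 containing $Z$. Every invariant curve has degree at least 2, since $\kappa$ maps a curve of degree one to a point or a line. Hence:

$(*)$ The components of $Z$ are the only base curves with coefficient $>n^2/4$ in $\Theta$.

If $Z$ consists of fibres of $\kappa$, intersecting $M$ with the member of $|H|$ through two of them gives $n\ge2m$, a contradiction. So $\kappa(Z)$ is a reduced curve $\{q=0\}$ of degree $e\in\{2,3\}$. As there are no invariant points or lines, it is a smooth conic, a smooth cubic or a triangle.

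We have $3\ge H\cdot Z=e\deg(\kappa|_Z)+\operatorname{mult}_OZ$. So $\kappa|_Z$ is birational and $\operatorname{mult}_OZ\le1$. If $O\in Z$, its tangent direction would give a fixed point. Thus $O\notin Z$. Either $\kappa|_Z$ is an isomorphism onto its image, or $Z$ consists of three disjoint lines.

Consider the second case. Let $\mu$ be the largest number for which $(V,\mu\mathcal M)$ is log canonical outside a finite set. Then $\mu\le2/m<4/n$. By (I1) and $(*)$, the multiplier ideal $\mathcal J$ of $\mu\mathcal M$ is contained in $I_Z$ and equals it outside a finite set. Since $2H-K_V-\mu nH$ is ample, Nadel vanishing gives $H^1(\mathcal J(2H))=0$. Hence $H^1(I_Z(2H))=0$. This contradicts $h^0(V,2H)=7<9=h^0(Z,2H)$.

So $\kappa|_Z$ is an isomorphism onto $\{q=0\}$. Then $v|_Z$ and $w|_Z$ are restrictions of forms in $s,t,u$, which we make invariant by averaging. After translating $v$, we have
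$$Z=\{q=v=w-c=0\},\qquad V=\{(w-c)(w+c)=v^3+a_2v^2+a_4v+qr\}.$$
Here $c,a_2,a_4$ are invariant forms in $s,t,u$, and $q,r$ are semi-invariant.

Call a curve $F\subset V$ a *test curve* if it satisfies three conditions:

- it has no component in the base locus of $\mathcal M$;
- it avoids $Z\cap\operatorname{Sing}V$;
- $v$ and $w-c$ restrict to multiples of $q$ on it.

**Test curves do not exist.** Indeed, $Z$ is a local complete intersection in the smooth locus of $V$, so local equations of $M$ lie in $I_Z^m$ there. On a test curve, $I_Z$ is generated by $q$. Hence $n(H\cdot F)\ge me(H\cdot F)$, contradicting $m>n/2$.

### 7.2. The case $e=3$

If $c$ and $r$ are multiples of $q$, then $V$ contains a plane $\{v=0,\ w=\lambda q\}$. A general line in it is a test curve. So $G$ has a semi-invariant cubic $q'$ that is not proportional to $q$.

We claim that $G$ contains a scalar of order 3. First we find a nontrivial normal abelian subgroup $N\subset\bar G$ of exponent 3.

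- If $\{q=0\}$ is smooth, let $N$ be the subgroup acting on it by translations. It is nontrivial, because $\bar G/N$ is cyclic and $\bar G$ is not. Translations preserving $\mathcal O(1)$ are 3-torsion.
- If $q=stu$, let $N$ be the diagonal subgroup. It is nontrivial, because irreducibility forces $|\bar G|\ge9$. The form $q'$ contains a monomial other than $stu$ together with its cyclic shifts. An element $\operatorname{diag}(\alpha,\beta,\gamma)\in G$ scales these three monomials equally, which forces $\alpha^3=\beta^3=\gamma^3$.

If the preimage of $N$ in $G$ is non-abelian, some commutator is a nontrivial scalar of determinant one, and the claim holds. Otherwise, by Clifford's theorem, this preimage has three distinct eigenlines, and some $g\in G$ permutes them cyclically. Conjugation by $g$ has order dividing 3 on the 3-group $N$, so it fixes a nontrivial element. A lift of that element is diagonal and not scalar. Its commutator with $g$ is therefore a nontrivial scalar of determinant one. This proves the claim.

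The invariant quartic $a$ must therefore vanish. A singular point of $w^2=v^3+b$ is never a node, so $V$ is smooth. Consider the curves
$$F_\lambda=\{v=0,\quad w=c+\lambda q,\quad r-2\lambda c-\lambda^2q=0\}\subset V.$$
The plane cubics $r-2\lambda c-\lambda^2q=0$ have no fixed component. Such a component would divide $q$, $c$ and $r$, and by symmetry $q$ would divide $c$ and $r$. So a general $F_\lambda$ is a test curve, a contradiction.

### 7.3. The case $e=2$

The group $\bar G$ acts faithfully on $Z\cong\mathbb P^1$ and is neither cyclic nor dihedral. So its orbits on $Z$ have length 4, 6 or at least 8.

Put $A=a_4|_Z$ and $R=r|_Z$. These are semi-invariant binary octics. The singular points of $V$ on $Z$ are the common zeros of $c|_Z$, $A$ and $R$.

For general $\lambda$, let $T=V\cap\{v=\lambda q\}$. This surface has trivial canonical class and equation
$$(w-c)(w+c)=qB,\qquad B=\lambda^3q^2+\lambda^2a_2q+\lambda a_4+r.$$
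Note that $B|_Z=\lambda A+R$.

**Case 1: $c|_Z\ne0$ and $V$ is smooth along $Z$.** Let $Z'=\{q=v=w+c=0\}$. The form $B$ does not vanish at the zeros of $c|_Z$, so $T$ is smooth along $Z\cup Z'$. We have $Z^2=Z'^2=-2$ and $Z+Z'\sim2H|_T$, so $Z\cdot Z'=6$. The divisor $D=Z+3Z'$ is nef, and
$$8n=M\cdot D\ge m\,Z\cdot D=16m,$$
a contradiction.

**Case 2: $c|_Z\ne0$ and $Z$ contains a node.** The six zeros of $c|_Z$ form one orbit, so all of them are nodes. Thus $c|_Z$ divides $A$ and $R$. There is no invariant effective divisor of degree two on $Z$, so $A=R=0$.

Write $a_4=qa'$ and $r=qr'$. Then $B=qQ$, where $Q=\lambda^3q+\lambda^2a_2+\lambda a'+r'$. At a node on $Z$ the forms $a_2,a',r'$ do not all vanish, since the tangent cone has rank four. So $Q$ vanishes at none of these nodes. The curve $\{v=\lambda q,\ w=c,\ Q=0\}$ has no component in $\{q=0\}$, so all its components move with $\lambda$. It is a test curve, a contradiction.

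**Case 3: $c|_Z=0$.** Absorbing $c^2$ into $qr$, we may assume $c=0$. Since $V$ has isolated singularities, $(A,R)\neq(0,0)$.

On $V$ we have $a_4v+rq\in I_Z^2$. If $A$ and $R$ are linearly dependent, some member $T_0$ of the pencil $\langle v,q\rangle\subset|2H|$ is therefore singular along $Z$. This gives $2n=H\cdot T_0\cdot M\ge4m$, a contradiction.

So $A$ and $R$ are independent. Their common zero divisor and its residual in $\operatorname{div}A$ are both invariant. Hence the common zero divisor is either empty or a single reduced orbit of length four. Thus $\lambda A+R$ has eight simple zeros $P_1,\dots,P_8$, and we may assume that $V$ is smooth at $P_5,\dots,P_8$.

The surface $T=\{w^2=qB\}$ has $A_1$ singularities at the $P_i$ and is smooth elsewhere along $Z$. Resolve these points, with exceptional curves $E_i$. The strict transform $\tilde Z$ has $\tilde Z^2=-2$ and $\tilde Z\cdot E_i=1$. So $D=2\tilde Z+E_1+\dots+E_4$ is nef. The pullback of $M$ contains $m(E_5+\dots+E_8)$. Therefore $4n=M\cdot D\ge8m$, a contradiction.

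This shows that no curve is a non-canonical centre.

### 7.4. Points

Let $P$ be a non-canonical centre. A general member of $|H|$ passes through $O$ and contains no component of $\Theta$. So $\operatorname{mult}_O\Theta\le n^2$, and $P\ne O$ by (I2).

Let $F$ be the fibre of $\kappa$ through $P$. Choose a point $P'$ in the orbit of $P$ lying on a different fibre $F'$.

Suppose $P$ is smooth. Write $\Theta=k(F+F')+\Theta'$, where $\Theta'$ contains neither fibre. A general member of $|H|$ through $P$ contains no component of $\Theta'$, so $\operatorname{mult}_P\Theta'\le n^2-2k$. Since $\operatorname{mult}_PF\le2$ and $P\notin F'$, we get $\operatorname{mult}_P\Theta\le n^2$. This contradicts (I2).

Suppose $P$ is a node. After a linear change of coordinates and a translation of $v$, we have $P=(0:1:0:0:0)$ and $P'=(0:0:1:0:0)$. The curves $V\cap\{s=0,\ v=\lambda tu\}$ have degree two, and distinct ones have no common component. Each has multiplicity at least two at $P$ and at $P'$, because $V$ does. Intersecting a general one with $M$ and using (I3) gives $2n>2\cdot2\cdot\frac n2$, a contradiction.

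Thus $V$ is $G$-birationally superrigid, and the three conditions are equivalent.

*Remark.* The construction in [ACPS, Remark 9.3] gives a non-biregular involution from an orbit of three nodes, provided a certain anticanonical morphism is small. That morphism is never small: it contracts the member of $|H|$ through two of the nodes.

### 7.5. A terminal counterexample

Let
$$V=\{w^2=v^3+s^4t^2+t^4u^2+u^4s^2\}.$$
The plane sextic here is the preimage of the smooth cubic $x^2y+y^2z+z^2x=0$ under the squaring map. It meets the coordinate lines only at the coordinate points. So $V$ has exactly three singular points, each of the form $xy=v^3+u^4$. They are terminal, and they are factorial because $v^3+u^4$ is analytically irreducible. Hence $\operatorname{rk}\operatorname{Cl}(V)=1$.

Let $G$ be generated by the cyclic permutation of $s,t,u$ and by $\operatorname{diag}(\zeta,\zeta^7,\zeta^4)$, where $\zeta$ is a primitive ninth root of unity. This group has no fixed point in $\check{\mathbb P}$. It preserves the pencil
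$$w=s^2t+t^2u+u^2s+\lambda stu.$$
Under the birational substitution $(x,y,z)=(tu,us,st)$, a member of this pencil becomes the cubic surface
$$v^3=2(x^2y+y^2z+z^2x)+2\lambda(xy^2+yz^2+zx^2)+\lambda^2xyz.$$
This surface is smooth for $\lambda=0$, hence for general $\lambda$. So $V$ is $G$-birational to a fibration in rational surfaces over $\mathbb P^1$, and it is not $G$-birationally rigid. This completes the proof of Theorem B. ∎
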